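\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\numberwithin{equation}{section}

\begin{document}

\title[On sums of $k^n$ powers of forms]
{On sums of $k^n$ powers of forms: a proof by one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Fr\"oberg, Ottaviani and
Shapiro that a general complex form of degree $kd$ in $n+1$ variables is a sum
of $k^n$ $k$-th powers, and that fewer do not suffice when $d$ is large. The
main step is to differentiate a single multinomial identity. No apolarity, fat
points, induction or interpolation is needed.
\end{abstract}

\maketitle

\section{Introduction}

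We consider the following question of Waring type, raised in \cite{FOS}. Fix
integers $n,d\ge 1$ and $k\ge 2$, and write $S^d_n$ for the space of forms of
degree $d$ in $\bC[x_0,\ldots,x_n]$.

\begin{problem}\label{prob}
What is the least $s$ such that all forms in some non-empty Zariski open subset
of $S^{kd}_n$ can be written as $g_1^k+\cdots+g_s^k$ with $g_i\in S^d_n$?
\end{problem}

For such an $s$ the polynomial map
$$\Phi_s\colon (S^d_n)^s\to S^{kd}_n,\qquad
(g_1,\ldots,g_s)\mapsto g_1^k+\cdots+g_s^k,$$
has dense image. Comparing dimensions, we get
\begin{equation}\label{eq:count}
s\ \ge\ \frac{\dim S^{kd}_n}{\dim S^d_n}\ =\ \prod_{i=1}^n\frac{kd+i}{d+i}.
\end{equation}

For $d=1$ the answer to Problem~\ref{prob} is due to J.~Alexander and
A.~Hirschowitz \cite{AH}. A conjectural answer for $d\ge2$ is stated in
\cite{LORS}. It is proved there for $n=1$, and in \cite{DH} for $n=2$, $k\ge3$.
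Our aim is a simple proof of the following bound of R.~Fr\"oberg, G.~Ottaviani
and B.~Shapiro, which does not depend on $d$.

\begin{theorem}[\cite{FOS}]\label{th:main}
A general form in $S^{kd}_n$ is a sum of at most $k^n$ $k$-th powers of forms
of degree $d$. If $n$ and $k$ are fixed and $d$ is large enough, then $k^n$
cannot be replaced by a smaller number.
\end{theorem}

The second assertion follows from \eqref{eq:count}. The difficulty in the first
is to show that $k^n$ particular powers of linear forms generate an ideal
containing $S^{kd}_n$ (Theorem~\ref{th:ideal} below). Two routes to this fact
are available in the literature.

The route of \cite{FOS} passes by apolarity to a vanishing theorem for $k^n$
fat points. That theorem is then proved by a double induction, using an
arrangement of $k\binom n2$ hyperplanes. Instead of this induction one may
quote the description of the ideal of these fat points by J.~Backelin and
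A.~Oneto \cite{BO}, or the Schwartz--Zippel lemma with multiplicities
\cite{DKSS}. Both the duality and a theorem on fat points are then still
required.

The second route, the closest to ours, is implicit in a recent paper of
D.~Brosch and B.~Shapiro \cite{BS}. By a much longer argument they prove the
stronger result that \emph{every} form in $S^{kd}_n$ is a sum of $k^n$ $k$-th
powers. A proof of Theorem~\ref{th:ideal} can be extracted from the proof of
their Lemma~2 and Step~1 of their Lemma~5. One sorts the monomials by their
exponents modulo $k$, expresses the normalized coefficients of multiples of a
power of a linear form through falling factorials, shows that these span all
polynomials up to a certain degree, and finally interpolates on the lattice
points of a simplex.

We keep the tangent space reduction and the linear forms of \cite{FOS}. We also
keep the sorting of exponents by averaging over roots of unity, which was
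applied to these forms in \cite[\S~2]{BO}; similar averages give Waring
decompositions of monomials, see \cite{BBT}. What we add is the rescaling
$x_i\mapsto y_i^{1/k}x_i$. It turns each average, up to a monomial factor, into
a form of degree at most $d$ in the parameters $y_i$, whose coefficients are
the monomials we want. Reading off a coefficient takes at most $d$
differentiations, which is exactly the number we can afford.

\section{Algebraic reformulation and proof}

We work over $\bC$; for other fields see Remark~2. The idea is already visible
for $n=1$ and $k=d=2$. Apply $\partial^2/\partial y_0\partial y_1$ to
$$(\sqrt{y_0}\,x_0+\sqrt{y_1}\,x_1)^4+(\sqrt{y_0}\,x_0-\sqrt{y_1}\,x_1)^4
=2y_0^2x_0^4+12y_0y_1x_0^2x_1^2+2y_1^2x_1^4$$
and put $y_0=y_1=1$. The result is
$$3x_0x_1(x_0+x_1)^2-3x_0x_1(x_0-x_1)^2=12x_0^2x_1^2,$$
so $x_0^2x_1^2$ lies in the ideal generated by $(x_0\pm x_1)^2$. Such ideals
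are linked to Problem~\ref{prob} by the following standard fact, the easy half
of Terracini's lemma.

\begin{proposition}\label{pr:diff}
Let $g_1,\ldots,g_s\in S^d_n$ satisfy
$g_1^{k-1}S^d_n+\cdots+g_s^{k-1}S^d_n=S^{kd}_n$. Then a general form in
$S^{kd}_n$ is a sum of $s$ $k$-th powers of forms of degree $d$.
\end{proposition}

\begin{proof}
The differential of $\Phi_s$ at $(g_1,\ldots,g_s)$ is
$(h_1,\ldots,h_s)\mapsto k\sum_i g_i^{k-1}h_i$, which is onto. By the implicit
function theorem the image of $\Phi_s$ contains a ball, so it is Zariski dense.
The image of a polynomial map is constructible (Chevalley's theorem), and a
dense constructible set contains a non-empty Zariski open set.
\end{proof}

Let $\Xi$ be the set of the $k^n$ vectors $\xi=(\xi_0,\ldots,\xi_n)$ with
$\xi_0=1$ and $\xi_1^k=\cdots=\xi_n^k=1$, and put
$$l_\xi=\xi_0x_0+\xi_1x_1+\cdots+\xi_nx_n.$$
For $a\in\bN^{n+1}$, where $\bN=\{0,1,2,\ldots\}$, we use the notation
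$|a|=\sum a_i$, $x^a=\prod x_i^{a_i}$, $a!=\prod a_i!$ and
$\binom{|a|}{a}=|a|!/a!$.

\begin{theorem}\label{th:ideal}
Every monomial $x^a$ of degree $kd$ belongs to
$\sum_{\xi\in\Xi}l_\xi^{(k-1)d}S^d_n$.
\end{theorem}

\begin{proof}
Divide the exponents by $k$ with remainder: $a=kq+r$, where $q,r\in\bN^{n+1}$
and all $r_i<k$. Then $|q|\le d$. For positive real $y_0,\ldots,y_n$ we have
\begin{equation}\label{eq:key}
\sum_{\xi\in\Xi}\xi^{-r}y^{-r/k}
\Bigl(\sum_{i=0}^n\xi_i\,y_i^{1/k}x_i\Bigr)^{kd}
=k^n\sum_{|p|=|q|}\binom{kd}{kp+r}\,x^{kp+r}\,y^p .
\end{equation}
Indeed, for $|b|=kd$ the coefficient of $x^b$ on the left is
$\binom{kd}{b}y^{(b-r)/k}\sum_\xi\xi^{b-r}$. The last sum is $k^n$ if
$b_i\equiv r_i \pmod k$ for $i=1,\ldots,n$, and is $0$ otherwise. Since
$|b|=|a|$, these $n$ congruences imply the one for $i=0$. Thus the exponents
which survive are $b=kp+r$ with $p\in\bN^{n+1}$ and $|p|=|q|$.

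Now apply $\prod_i(\partial/\partial y_i)^{q_i}$ to \eqref{eq:key} and put
$y_0=\cdots=y_n=1$. On the right, a term with $p\ne q$ has some $p_i<q_i$ and
is killed. What remains is $k^nq!\binom{kd}{a}x^a$, a non-zero multiple of
$x^a$. On the left, each of the $|q|$ differentiations lowers the exponent of
the bracket by at most one. So the summand indexed by $\xi$ becomes a form of
degree $kd$ divisible by $l_\xi^{kd-|q|}$, and hence by $l_\xi^{(k-1)d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:ideal}, Proposition~\ref{pr:diff} applies to the $k^n$ forms
$g_\xi=l_\xi^d$. This gives the first assertion. As $d\to\infty$, the product
in \eqref{eq:count} tends to $k^n$. For all large $d$ it therefore exceeds
$k^n-1$, and then the integer $s$ is at least $k^n$.
\end{proof}

In the proof of Theorem~\ref{th:ideal} the value of $|a|$ served only to bound
$|q|$. With $kd$ replaced by $|a|$ in \eqref{eq:key}, the same lines give a
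statement in every degree.

\begin{corollary}\label{cor}
Let $a\in\bN^{n+1}$ and $m=\sum_i\lfloor a_i/k\rfloor$. Then $x^a$ lies in the
ideal generated by the powers $l_\xi^{|a|-m}$, $\xi\in\Xi$.
\end{corollary}

\section{Final remarks}

\noindent
{\bf Remark 1.} The relation with \cite{BS} is as follows. The value of
$\prod_i(\partial/\partial y_i)^{q_i}y^p$ at $y=(1,\ldots,1)$ is a polynomial
in $p$. Up to the factor $q!$, it is the Lagrange polynomial of the point $q$
in the lattice simplex $|p|=|q|$. So the two arguments solve the same linear
system. In \cite{BS} the matrix of this system is computed and shown to have
full rank. Here the matrix never appears, because the product rule writes down
the solution.

\medskip\noindent
{\bf Remark 2.} As in \cite{FOS}, one may replace $\bC$ by any algebraically
closed field of characteristic zero. The identities produced in the proof of
Theorem~\ref{th:ideal} have coefficients in the $k$-th cyclotomic field, so
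they remain valid. In Proposition~\ref{pr:diff}, density can be seen without
analysis. If a non-zero polynomial vanished on the image of $\Phi_s$, then the
lowest non-zero homogeneous part of its Taylor expansion at
$\Phi_s(g_1,\ldots,g_s)$ would vanish on the image of the differential, which
is the whole space.

\medskip\noindent
{\bf Remark 3.} We did not need the vanishing theorem of \cite{FOS}, but
passing to $k$-th powers of the coordinates proves it in a few lines too. Let
$f\ne0$ be a form of degree $e$ with multiplicity $m_\xi$ at the point
$\xi\in\Xi$. The product of its translates is unchanged when a variable is
multiplied by a $k$-th root of unity, so
$$\prod_{\xi\in\Xi}f(1,\xi_1x_1,\ldots,\xi_nx_n)=F(x_1^k,\ldots,x_n^k),
\qquad F\ne0,\quad \deg F\le k^{n-1}e.$$
The functions $x_i^k$ are local coordinates near $(1,\ldots,1)$, so $F$ has
multiplicity $\sum m_\xi$ at this point. A multiplicity cannot exceed the
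degree, whence $\sum m_\xi\le k^{n-1}e$. In particular, if all $m_\xi>d$, then
$e\ge k(d+1)$, which is the statement proved in \cite{FOS}. The inequality is a
special case of the lemma from \cite{DKSS} mentioned above. Trading many points
for one by means of a finite cover is a familiar device in the study of
Seshadri constants.

\medskip\noindent
{\bf Remark 4.} Our argument concerns general forms and does not recover the
result of \cite{BS} for all forms. For most $(n,k)$ that result is obtained by
finding a \emph{zero} of $\Phi_{k^n}$ at which the differential is onto.
Non-zero multiples of the $l_\xi^d$ cannot give such a zero for large $d$,
since the powers $l_\xi^{kd}$ are then linearly independent. It would be
interesting to find one by an identity as simple as \eqref{eq:key}.

\begin{thebibliography}{9}

\bibitem{AH} J.~Alexander, A.~Hirschowitz, Polynomial interpolation in several
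variables, J. Algebraic Geom. {\bf 4} (1995), 201--222.

\bibitem{BO} J.~Backelin, A.~Oneto, On a class of power ideals, J. Pure Appl.
Algebra {\bf 219} (2015), 3158--3180; arXiv:1403.4793.

\bibitem{BS} D.~Brosch, B.~Shapiro, A uniform bound for sums of powers of
complex forms, arXiv:2612.09441.

\bibitem{BBT} W.~Buczy\'nska, J.~Buczy\'nski, Z.~Teitler, Waring decompositions
of monomials, J. Algebra {\bf 378} (2013), 45--57.

\bibitem{DH} T.~H.~Dinh, T.~H.~H\`a, Frobenius dilation of Hilbert functions,
Demailly's conjecture, and varieties of powers, arXiv:2609.06767.

\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf, M.~Sudan, Extensions to the
method of multiplicities, with applications to Kakeya sets and mergers, SIAM J.
Comput. {\bf 42} (2013), 2305--2328.

\bibitem{FOS} R.~Fr\"oberg, G.~Ottaviani, B.~Shapiro, On the Waring problem for
polynomial rings, Proc. Natl. Acad. Sci. USA {\bf 109} (2012), 5600--5602;
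arXiv:1112.1371.

\bibitem{LORS} S.~Lundqvist, A.~Oneto, B.~Reznick, B.~Shapiro, On generic and
maximal $k$-ranks of binary forms, J. Pure Appl. Algebra {\bf 223} (2019),
2062--2079; arXiv:1711.05014.

\end{thebibliography}
\end{document}
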